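\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{pp}[theorem]{}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Tt}{\mathfrak t}
\newcommand{\Kk}{\mathfrak k}
\newcommand{\cA}{\mathcal A}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\IP}[1]{\langle #1\rangle}

\title{Toric log symplectic manifolds:\\ the general classification and the topology of the momentum image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
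We classify connected log symplectic $2n$-manifolds with an effective Lagrangian action of an $n$-torus. This extends the theorem of Gualtieri, Li, Pelayo and Ratiu by dropping compactness, orientability and the normal crossing hypothesis, and corrects it in two places. We then determine the closed manifolds that occur as momentum images: they are exactly those whose tangent bundle is stably a sum of real line bundles. This also settles the existence problem of Zung and Minh for totally hyperbolic actions of $\RR^n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Delzant \cite{De} showed that a compact toric symplectic manifold can be recovered from its momentum polytope. Guillemin, Miranda, Pires and Scott \cite{GMPS} carried this over to symplectic forms with a logarithmic pole along a smooth hypersurface, and Gualtieri, Li, Pelayo and Ratiu \cite{GLPR} to poles along a normal crossing divisor. The main result of the latter paper, Theorem~6.3, concerns compact orientable manifolds. It describes the orbit space as a \emph{log affine polytope} $(\Delta,D,\xi)$, and the manifolds over $\Delta$ in terms of a principal torus bundle and the logarithmic cohomology $H^2(\Delta,\log D)$. For Hamiltonian actions it also embeds $\Delta$ as a convex polytope in a complete log affine manifold. To our knowledge this has remained the most general result of its kind. For ordinary symplectic forms, compactness was removed by Karshon and Lerman \cite{KL}.

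We address two questions left open by this work: whether its hypotheses are needed, and which momentum images exist. The first is answered by the following result, stated in full as Theorem~\ref{main}.

\begin{theorem*}[Classification]
Let $(M,Z,\omega)$ be a connected log symplectic $2n$-manifold, with $Z$ any free divisor, and let an $n$-torus $T$ act on it by an effective Lagrangian action. Then $Z$ has normal crossings and $\Delta=M/T$ is a Delzant log affine orbifold. The manifolds over a given $\Delta$ are classified by an admissible principal $T$-bundle with vanishing obstruction class, together with a point of a torsor under
\[
H^2(\Delta,\log D)\,\big/\,\IP{[\xi]\wedge H^1(\Delta;\Tt_\ZZ)} .
\]
If $M$ is compact then, whether or not the action is Hamiltonian, $\Delta$ is a finite quotient of a convex polytope in a complete log affine manifold.
\end{theorem*}

Two features of this statement amend \cite[Theorem 6.3]{GLPR} even under the hypotheses made there. Orientability does not exclude orbifold points (Example~\ref{cone}), and $H^2(\Delta,\log D)$ need not act freely on isomorphism classes (Example~\ref{gauge}).

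The second question is harder, because log affine structures are rigid: on a closed manifold, each component of $X\setminus D$ is a whole orbit of $\RR^n$, so the structure cannot be built by local modifications inside it. Nevertheless the only obstruction turns out to be a bundle-theoretic one (Theorem~\ref{exist} and Corollary~\ref{bundles}).

\begin{theorem*}[Realization]
A closed connected $n$-manifold $X$ is the momentum image of a toric log symplectic $2n$-manifold if and only if $TX$ is stably isomorphic to a sum of real line bundles. The action may then be taken to be Hamiltonian. If $X$ is stably parallelizable, every principal $T$-bundle over $X$ is a Hamiltonian toric log symplectic manifold.
\end{theorem*}

For ordinary symplectic forms the only such $X$ is the torus. Here all manifolds of dimension at most three and all homotopy spheres occur, while $\CC P^2$ does not. The same problem arose in the work of Zung and Minh \cite{ZM} on \emph{totally hyperbolic} actions of $\RR^n$ on $n$-manifolds. They suggested that every manifold carries such an action. This was known for surfaces, and Bouloc \cite{Bo} constructed actions on $S^3$ and $\RR P^3$, but according to \cite{Zu} no obstruction was known and the case of lens spaces was open. Theorem~\ref{exist} gives the complete answer for closed manifolds. We do not characterize the momentum images that have faces; Example~\ref{disc} shows that these are subject to further constraints.

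The necessity of our condition is easy, and is close to the stable isomorphism theorem of Lin, Loizides, Sjamaar and Song \cite[\S2.2]{LLSS}. For sufficiency we show that log affine structures pass to hypersurfaces. We insert many parallel copies of the divisor and replace the hypersurface by a staircase transverse to one vector field of the action. This is in the spirit of the cubical approximation of submanifolds \cite{BHV}, and in the flat case the fans that arise are of the kind attached to Bier spheres in \cite{JTZ}. Placing the residues on the moment curve allows the step to be repeated in any codimension.

Section~\ref{sec:affine} treats log affine manifolds and their existence. Section~\ref{sec:toric} treats principal bundles, and Section~\ref{sec:cut} reduces the general case to them. The classification is completed in Section~\ref{sec:delzant}. The staircase construction and the local normal form are proved in the Appendix.

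\section{Notation and conventions}

\begin{enumerate}
\item \emph{Free divisors:} As in \cite{GLPR}, a free divisor $D\subset X$ is a locally finite union of closed embedded hypersurfaces such that the vector fields tangent to all of them are the sections of a vector bundle $TX(-\log D)$. Its de Rham cohomology is $H^\bullet(X,\log D)$. A log symplectic form is a closed nondegenerate $2$-form on this bundle.

\item \emph{Boundaries:} A log symplectic or log affine manifold may have corners. In that case the divisor is required to contain the boundary and to be a union of coordinate hyperplanes near boundary points. The coordinates $x_i$ below then range over $[0,\infty)$ if they define a boundary hypersurface. Closed manifolds are compact without boundary.

\item \emph{Log affine manifolds:} Let $U$ be a vector space with $\dim U=\dim X$. A log affine structure on $X$ is a free divisor $D$ with a closed $U$-valued logarithmic $1$-form $\xi$ that trivializes $TX(-\log D)$. The equations $\xi(E_u)=u$ define commuting vector fields $E_u$, $u\in U$. We write $p+u$ for the time one flow of $E_u$. The structure is \emph{complete} if this is always defined.

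\item \emph{Torus actions:} $T=\Tt/\Tt_\ZZ$ is an $n$-torus and $\rho$ denotes its infinitesimal action. A \emph{toric log symplectic manifold} is a connected log symplectic $2n$-manifold $(M,Z,\omega)$ with an effective $T$-action that preserves $Z$ and $\omega$ and is Lagrangian: $\omega(\rho(a),\rho(b))=0$ for $a,b\in\Tt$. The $\Tt^*$-valued form $\xi_M=-i_\rho\omega$ is then closed and basic.

\item \emph{Invariant functions:} A smooth function on $\RR^a\times\CC^l$ invariant under $(S^1)^l$ is a smooth function of $\RR^a$ and of the $t_j=\pi|z_j|^2$. If it transforms instead like a product containing at most one of $z_j,\bar z_j$ for each $j$, it is that product times a smooth invariant function. Both facts follow from Whitney's theorem on even functions \cite{Wh} by restricting to real $z$.
\end{enumerate}

\section{Log affine manifolds}\label{sec:affine}

\subsection{Normal crossings}

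For complex analytic divisors the following is due to Faber \cite{Fa}. In the smooth category one must also exclude hypersurfaces that are tangent to infinite order.

\begin{prop}\label{nc}
The divisor of a log affine manifold has normal crossings.
\end{prop}

\begin{proof}
Work in an interior coordinate box in which $D$ is the union of hypersurfaces $D_i=\{f_i=0\}$, $i\le m$, and $f_1=y$ is a coordinate. Let $\delta$ be the determinant of the fields $E_u$ for a basis of $U$. Since $f_1\cdots f_m$ times any vector field is logarithmic, $\delta$ divides a power of $f_1\cdots f_m$. So $\delta$ is nowhere flat. Write $\delta=yg$. Then $g\ne0$ at the points of $D_1$ near which $D=D_1$. Such points are dense in $D_1$, as they include all points outside the boundaries in $D_1$ of the closed sets $D_1\cap D_i$.

For $q\in D_1$, the map $U\to T_qD_1\oplus\RR$, $u\mapsto(E_u,E_u(y)/y)|_q$, has determinant $\pm g(q)$. Where $g\neq0$, let $v(q)$ be the preimage of $(0,1)$. By Cramer's rule, $gv$ extends smoothly to $D_1$. The flows of the $E_u$ commute and are locally transitive on $D_1\cap\{g\ne0\}$, so $v$ is locally constant. We make two observations.

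(a) \emph{If $g|_{D_1}$ is not flat at $p$, then $v$ is constant near $p$.} Choose a constant vector $e$ tangent to $D_1$ with $\del_e^kg(p)\ne0$ for some $k$. There are $\tau>0$ and a connected neighbourhood $O$ of $p$ in $D_1$ such that $\del_e^kg\neq0$ on $O+[0,\tau]e$ and $g\neq0$ on $O+\tau e$. On each segment $q+[0,\tau]e$, $q\in O$, the function $g$ has finitely many zeros, all of finite order. Since $gv$ is smooth, $v$ takes the same value on both sides of each zero. Hence $v$ agrees on $O$ with its constant value on $O+\tau e$.

(b) \emph{If $p$ lies in the closure of a level set $\{v=v_0\}$, then $g|_{D_1}$ is not flat at $p$.} By continuity $E_{v_0}$ vanishes at $p$, with linear part $y\del_e$ for a vector $e$ with $dy(e)=1$. As $E_{v_0}$ commutes with all $E_u$, we have $E_{v_0}\delta=(\operatorname{div}E_{v_0})\delta$. The lowest nonzero Taylor term $P$ of $\delta$ at $p$ therefore satisfies $y\del_eP=P$. So $P=yP'$ with $\del_eP'=0$, and the lowest term $P'$ of $g$ is nonzero on $T_pD_1$.

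By (a) and (b), the closure of a nonempty level set of $v$ is open and closed in $D_1$, so the argument of (b) applies at every $p\in D_1$. Suppose that $D_i$ passes through $p$ with a different germ from $D_1$. Then $g$ vanishes on the open subset $D_i\setminus D_1$ of $D_i$, whose closure contains $p$. So $g|_{D_i}$ is flat at $p$, the linear form $df_i(p)$ divides $P'$, and $df_i(p)(e)=0$. Thus the conormal of $D_1$ is not in the span of the conormals of the other germs. The same holds for each hypersurface, so the conormals are independent.
\end{proof}

\subsection{Potentials and fans}

\begin{pp}
By Proposition~\ref{nc} and \cite[Appendix A.1]{GLPR}, every point $p$ has coordinates in which
\begin{equation}\label{eq:nf}
\xi=-\sum_{i=1}^k v_i\,\frac{dx_i}{x_i}+dy .
\end{equation}
Here $v_1,\dots,v_k\in U$ are independent and $y$ takes values in a complement $U'$ of their span. We call $v_i$, the negative of the residue, the \emph{label} of $\{x_i=0\}$, and write $\sigma_p$ for the cone spanned by the labels at $p$. The branches with a given label form a closed embedded hypersurface, whose components we call \emph{walls}. The components of $X\setminus D$ are \emph{chambers}.

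A \emph{potential} for $\xi$ is a map $\phi:X\setminus D\to U$ with $d\phi=\xi$ such that $\phi+\sum v_i\log|x_i|$ extends smoothly in each chart. A potential exists exactly when the affine monodromy of \cite{GLPR} is trivial. Accordingly, a complete log affine manifold with a potential is a \emph{tropical welded space}, and a toric log symplectic manifold is \emph{Hamiltonian} if $\xi_M$ has a potential.
\end{pp}

Let $Y$ be a closed log affine manifold with potential $\phi$. We call its $U$-orbits of dimension $0$ and $1$ \emph{vertices} and \emph{edges}. The next lemma is essentially contained in \cite[\S5]{ZM} and \cite[\S3.1]{GLPR}.

\begin{lemma}\label{fan}
The potential maps each chamber $C$ diffeomorphically onto $U$. The cones $\sigma_p$, $p\in\overline C$, form a complete simplicial fan $\Sigma_C$, and correspond bijectively to the orbits in $\overline C$. Given $p$, the maximal cones of $\Sigma_C$ containing $\sigma_p$, and their vertices, are the same for all $C$ with $p\in\overline C$.
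\end{lemma}

\begin{proof}
The action is transitive on $C$ and $\phi(q+u)=\phi(q)+u$, which gives the first claim. Using the action, extend a chart \eqref{eq:nf} at $p$ to an equivariant local diffeomorphism
\[
e_p:\RR^k\times U'\to Y,\qquad \phi\circ e_p=-\sum v_i\log|x_i|+y .
\]
It maps each open orthant onto a chamber. Let $p\in\overline C$ and let $z$ lie in the relative interior of a face of $\sigma_p$. In this chart we see that, for $q\in C$, the curve $q+tz$ converges as $t\to\infty$ to a point whose labels span that face, and whose orbit is independent of $q$. So $z$ determines both the face and the orbit, and distinct cones have disjoint relative interiors. For arbitrary $z$, the curve accumulates at some $p$ by compactness. Then $tz$ is within bounded distance of $\sigma_p$ for arbitrarily large $t$, so $z\in\sigma_p$.

Finally, let $p'\in\overline C$ be a vertex with $\sigma_{p'}\supset\sigma_p$. The orbit of $p$ lies in the image of $e_{p'}$. So every chamber adjacent to $p$ is the image of an orthant under $e_{p'}$, and has $p'$ in its closure.
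\end{proof}

\begin{pp}\label{directed}
A vector $u\in U$ is \emph{generic} if it is not in the span of the labels of any edge. Then $E_u$ directs every edge. Each endpoint of an edge has one label besides those of the edge. When $u$ is expanded in the labels of the endpoint, the coefficient of this extra label is negative at the tail and positive at the head. Equivalently, lines in direction $u$ cross from the cone of the tail to the cone of the head. We call a generic $u$ \emph{acyclic} if there is no directed cycle; this condition appears in \cite{Bo}. For a label $v$, let $\mathrm{St}(v)\subset Y$ be the closure of the union, over all chambers, of the cones that have $v$ as a label.
\end{pp}

The following is our main tool. It is proved in Appendix~\ref{app:hyp}.

\begin{theorem}\label{hyp}
Let $Y$ be a closed log affine manifold of dimension $d\ge2$ with potential $\phi$, and let $u$ be acyclic. Let a finite group $G$ act on $Y$, preserving $\phi$, and on a closed $(d-1)$-manifold $X$. Suppose there is an equivariant local diffeomorphism $\iota:X\times(-1,1)\to Y$. Then $X$ has a log affine structure with a $G$-invariant potential, with values in $U/\RR u$, such that:
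\begin{enumerate}
\item each label of $X$ is a nonzero multiple of the image of a label of $Y$;
\item the inclusion of each wall of $X$ in $X\times(-1,1)$ is homotopic to a map into $\iota^{-1}(\mathrm{St}(v))\cap(X\times[-\frac12,\frac12])$, for some label $v$ of $Y$.
\end{enumerate}
\end{theorem}

\subsection{Existence on closed manifolds}

To apply Theorem~\ref{hyp} repeatedly we need a source of acyclic vectors that survives the construction. Put $\gamma_j=(1,j,\dots,j^{d-1})\in\RR^d$. Call a log affine structure with $U=\RR^d$ \emph{ordered} if it has a potential and each label is a nonzero real multiple of one of $\gamma_1,\gamma_2,\dots$.

\begin{lemma}\label{ordered}
On a closed ordered manifold of dimension $d\geq 2$, the vector $u=(0,\dots,0,1)$ is acyclic. The structure produced from it by Theorem~\ref{hyp} is again ordered.
\end{lemma}

\begin{proof}
Let a vertex have labels $\lambda_j\gamma_j$, $j\in J$, and write $u=\sum_{j\in J}a_j\lambda_j\gamma_j$. Lagrange interpolation gives
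\[
a_j\lambda_j=\prod_{i\in J\setminus\{j\}}(j-i)^{-1},
\]
so $u$ is generic. Attach to the vertex the sequence of signs of $a_1,a_2,\dots$, where $a_j=0$ for $j\notin J$. Along a directed edge, a label with index $\alpha$ is replaced by one with index $\beta$, possibly equal to $\alpha$. The formula shows that the signs in positions below $\min(\alpha,\beta)$ do not change. By \ref{directed}, the sign in position $\min(\alpha,\beta)$ goes from $-$ to $0$, from $0$ to $+$, or from $-$ to $+$. So the sequence increases lexicographically and there is no cycle. The last claim holds because projection along $u$ deletes the last coordinate.
\end{proof}

\begin{theorem}\label{exist}
For a closed connected $n$-manifold $X$, $n\geq1$, the following are equivalent:
\begin{enumerate}
\item $X$ has a log affine structure;
\item $X$ has a log affine structure with a potential;
\item $X$ has a totally hyperbolic $\RR^n$-action in the sense of \cite{ZM};
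\item $TX\oplus\RR^a$ is a sum of real line bundles for some $a$.
\end{enumerate}
If $X$ is stably parallelizable, the structure in (2) can be chosen so that the inclusion of every wall is null-homotopic.
\end{theorem}

\begin{proof}
A totally hyperbolic action is a faithful action whose generators, in a suitable basis, have the local form $x_1\del_{x_1},\dots,x_k\del_{x_k},\del_{x_{k+1}},\dots,\del_{x_n}$; its singular set is a union of embedded hypersurfaces \cite[\S2]{Bo}. Hence $(2)\Rightarrow(3)\Rightarrow(1)$.

$(1)\Rightarrow(4)$. Let the walls $D_1,\dots,D_m$ be the transverse zero sets of sections $f_i$ of line bundles $L_i$, and choose connections. By Proposition~\ref{nc}, the map
\[
TX\oplus\RR^m\to\bigoplus L_i,\qquad (w,c)\mapsto(\nabla_wf_i-c_if_i)_i,
\]
is onto. Its kernel is $TX(-\log D)$, which is trivial. Therefore
\begin{equation}\label{eq:stable}
TX\oplus\RR^m\cong\RR^n\oplus L_1\oplus\dots\oplus L_m .
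\end{equation}

$(4)\Rightarrow(2)$. Let $TX\oplus\RR^a\cong L_1\oplus\dots\oplus L_m$, and embed $X$ in $\RR^b$ with normal bundle $\nu$. Then $\nu\oplus L_1\oplus\dots\oplus L_m$ is trivial of rank $k=a+b$. Let $\widetilde X\to X$ be the covering, with group $G=\{\pm1\}^m$, whose points are choices of a unit vector in each $L_i$. Over $\widetilde X$ each $L_i$ is trivialized. Together with a tubular neighbourhood $\nu\to\RR^b$, this gives an equivariant local diffeomorphism
\[
\widetilde X\times\RR^k\longrightarrow\RR^b\times\RR^m\longrightarrow Y=(\RR/2\pi\ZZ)^{b+m},
\]
where $G$ acts on $Y$ by changing the signs of the last $m$ coordinates. The $G$-invariant potential $\sum_j\gamma_j\log|\tan(x_j/2)|$ makes $Y$ ordered. By Theorem~\ref{hyp} and Lemma~\ref{ordered}, $\widetilde X\times S^{k-1}$ has an invariant ordered structure. It descends to $X\times S^{k-1}$. Now apply the same results, with trivial group, to the hypersurfaces $X\times S^{j-1}\subset X\times S^j$ for $j=k-1,\dots,1$. We obtain an ordered structure on $X\times S^0$, and hence on $X$.

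Suppose finally that $X$ is stably parallelizable. By Hirsch's theorem \cite{Hi} it immerses in $U=\RR^{n+1}$, so there is a local diffeomorphism $\iota:X\times(-1,1)\to U\setminus\{0\}$. The preimage of a ray is a properly embedded $1$-manifold without circles, so it has a tubular neighbourhood with contractible components. By compactness, the preimage of a thin open cone around the ray meets $X\times[-\frac12,\frac12]$ inside this neighbourhood. Choose a simplicial polytope with vertices $v_1,\dots,v_m$ on the unit sphere, so fine that the closed star of each vertex lies in one of these open cones. Its polar $Q=\{q\in U^*:\IP{v_i,q}\le1\}$ is simple. Hence
\[
Y=\{(q,x)\in Q\times\RR^m:\ x_i^2=1-\IP{v_i,q}\text{ for all }i\}
\]
is a closed manifold. Put $\phi=-\sum v_i\log|x_i|$, so that $\del\phi/\del q=\sum v_i\otimes v_i/2x_i^2$. Near a point where exactly the $x_i$ with $i\in I$ vanish, the Cauchy--Binet formula shows that the determinant of this matrix is $\prod_Ix_i^{-2}$ times a positive smooth function. So $d\phi$ is a log affine structure. Each chamber has as its fan the cones over the faces of the simplicial polytope. Every generic $u$ is acyclic, since $\IP{u,q}$ increases along directed edges. Identify $U$ with one chamber and apply Theorem~\ref{hyp} to $\iota$. By its second conclusion, all walls are null-homotopic.
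\end{proof}

\begin{example}
Let $n\le3$ and $L=\det TX$. Wu's formula gives $w_2=w_1^2$, so the stable bundle $TX-3L$ is spin, and hence trivial. Thus every closed manifold of dimension at most three is log affine. On the other hand, condition (4) forces the rational Pontryagin classes to vanish, so $\CC P^2\times (S^1)^{n-4}$ is not log affine for any $n\ge4$. A simply connected closed manifold is log affine if and only if it is stably parallelizable.
\end{example}

\section{Toric log symplectic manifolds}\label{sec:toric}

\subsection{The principal case}

\begin{defn}\label{orb}
A \textbf{Delzant log affine orbifold} $(\Delta,D,\xi)$ is a connected $n$-dimensional orbifold with corners, with a divisor and a $\Tt^*$-valued logarithmic form, in which every point is the centre of a chart $\Omega/\Gamma$ of the following kind. The set $\Omega$ is a neighbourhood of $0$ in $\RR^k\times\RR^{n-k-l}\times[0,\infty)^l$, with coordinates $(x,y,t)$. The group $\Gamma\subset\{\pm1\}^k$ acts on $x$, the divisor is $\{x_1\cdots x_k=0\}$, and
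\begin{equation}\label{eq:model}
\xi=-\sum v_i\,\frac{dx_i}{x_i}+\sum w_j\,dy_j+\sum b_j\,dt_j .
\end{equation}
Here $(v,w,b)$ is a basis of $\Tt^*$, and the members $a_1,\dots,a_l$ of the dual basis that correspond to $b_1,\dots,b_l$ are part of a basis of $\Tt_\ZZ$.

The hypersurfaces $t_j=0$ are the \textbf{nonsingular faces}. Let $K\subset T$ be the subtorus generated by the $a_j$. A principal $T$-bundle over $\Delta$ has the local form $T\times_\Gamma\Omega$ for a homomorphism $\Gamma\to T$. It is \textbf{admissible} if $\Gamma\to T/K$ is injective at every point.
\end{defn}

\begin{pp}
Let $P\to\Delta$ be an admissible bundle, with a connection $\theta$ of curvature $\Theta$. Its \emph{obstruction class}, as in \cite{GLPR}, is
\[
o(P)=[\IP{\xi\wedge\Theta}]\in H^3(\Delta,\log D).
\]
Call a closed invariant logarithmic $2$-form \emph{compatible} if $i_\rho\omega=-\xi$. Put
\[
\Pi=\{[\IP{\xi\wedge g^{-1}dg}]:g\in C^\infty(\Delta,T)\}\subset H^2(\Delta,\log D).
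\]
This is the subgroup $\IP{[\xi]\wedge H^1(\Delta;\Tt_\ZZ)}$ of the Introduction, where $H^1$ refers to the underlying space. In the next statement the existence criterion is that of \cite[\S4.2]{GLPR}. The quotient by $\Pi$ is the analogue of one familiar for Lagrangian fibrations \cite{Du}.
\end{pp}

\begin{prop}\label{principal}
Compatible forms on $P$ are nondegenerate, and they exist if and only if $o(P)=0$. In that case $H^2(\Delta,\log D)/\Pi$ acts freely and transitively on their classes modulo gauge transformations.
\end{prop}

\begin{proof}
The invariant forms with $i_\rho\omega=-\xi$ are the forms $\omega=\IP{\xi\wedge\theta}+B$, where $B$ is a logarithmic $2$-form on $\Delta$. The top power of $\omega$ does not depend on $B$, and it vanishes nowhere. The form is closed exactly when $dB=\IP{\xi\wedge\Theta}$. So the compatible forms, if there are any, form a torsor under the closed logarithmic $2$-forms on $\Delta$.

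A gauge transformation $g:\Delta\to T$ adds $\IP{\xi\wedge g^{-1}dg}$ to $\omega$. For $g=\exp f$ this is $-d\IP{\xi,f}$. Since $\xi$ is a coframe, every logarithmic $1$-form equals $\IP{\xi,f}$ for some smooth $f:\Delta\to\Tt$. Hence the forms added by gauge transformations are exactly the closed forms with class in $\Pi$.
\end{proof}

\begin{example}\label{gauge}
Take $\Delta=(\RR/2\pi\ZZ)^2$ with $\xi=(d\alpha_1/\sin\alpha_1,\,d\alpha_2/\sin\alpha_2)$, which has a potential. The gauge transformation $(e^{i\alpha_2},1)$ of the trivial bundle adds a nonzero multiple of $d\alpha_1\wedge d\alpha_2/\sin\alpha_1$. The residue of this form along $\alpha_1=0$ has nonzero period. So $\Pi\ne0$, even for a compact orientable Hamiltonian manifold.
\end{example}

\subsection{Bundles over closed manifolds}

\begin{corollary}\label{bundles}
Let $X$ be a closed connected $n$-manifold. If $TX$ is stably a sum of line bundles, every principal $T$-bundle over $X$ with torsion Chern class is a Hamiltonian toric log symplectic manifold. If $X$ is stably parallelizable, this holds for every principal $T$-bundle.
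\end{corollary}

\begin{proof}
Use Theorem~\ref{exist} and Proposition~\ref{principal}. In the first case $\Theta$ is exact, so $o(P)=0$. In the second, choose the walls $D_i$ null-homotopic, so that $\Theta=d\beta_i$ on a tubular neighbourhood of $D_i$. Choose functions $r_i\ge0$ that are locally absolute values of defining functions of $D_i$, and equal $1$ outside a smaller neighbourhood. Then $\phi_0=\phi+\sum v_i\log r_i$ is smooth, and
\[
\IP{\xi\wedge\Theta}=d\Big(\IP{\phi_0,\Theta}+\sum d\log r_i\wedge\IP{v_i,\beta_i}\Big).\qedhere
\]
\end{proof}

The next two examples show the limits of this flexibility.

\begin{example}
The second statement can fail when $TX$ is only stably a sum of line bundles. Let $X=\RR P^2\times X'$, where $X'$ is the connected sum of six copies of $S^2\times S^2$. Let $c=(c_1,\dots,c_6)$ consist of the diagonal classes of the summands, so that $\IP{v,c}^2\neq0$ for all $v\ne0$. Suppose that the bundle with Chern class $c$ has $o(P)=0$ for some log affine structure. By \eqref{eq:stable}, some wall is dual to $w_1(X)$; let $v$ be its label. Taking residues and using the Mazzeo--Melrose decomposition \cite[Appendix A.4]{GLPR}, we find that $\IP{v,c}$ restricts to zero on this wall. So it has a representative supported in the complement, over which the cover $S^2\times X'\to X$ is trivial. The lift is a sum of two closed forms with disjoint supports, exchanged by the deck transformation. Their classes are $\frac12\IP{v,c}\pm s$ with $s\in H^2(S^2)$. Their product is then $\frac14\IP{v,c}^2\ne0$, a contradiction.
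\end{example}

\begin{example}\label{disc}
Theorem~\ref{exist} does not extend verbatim to manifolds with nonsingular faces. Suppose that $\Delta$ is a disc whose boundary circle is such a face, with conormal $a$. A potential exists, and it cannot immerse the circle in a line, so the circle meets $D$. The labels at the intersection points lie on the line $a^\perp$ and alternate in sign, by Lemma~\ref{fan}. The walls through these points are disjoint arcs, because walls with parallel labels cannot cross. An innermost arc joins two consecutive points, whose labels have opposite signs. This is impossible.
\end{example}

\section{Local models and symplectic cutting}\label{sec:cut}

\begin{pp}
Take a chart as in Definition~\ref{orb} and a homomorphism $\Gamma\to T$ that is injective modulo $K$. Let $H=K\times\Gamma\subset T$, and let $\Omega^\CC$ be the set of $(x,y,z)$, $z\in\CC^l$, with $(x,y,t)\in\Omega$ for $t_j=\pi|z_j|^2$. The group $\Gamma$ acts on $x$, and $\exp(sa_j)\in K$ multiplies $z_j$ by $e^{2\pi is}$. Put
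\[
P_\Omega=T\times_\Gamma\Omega,\qquad M_\Omega=T\times_H\Omega^\CC .
\]
Setting $z_j=\sqrt{t_j/\pi}$ defines the \emph{cutting map} $P_\Omega\to M_\Omega$. It is a diffeomorphism where all $t_j>0$. Both spaces carry the pullback of $\xi$.
\end{pp}

The following is proved in Appendix~\ref{app:nf}.

\begin{prop}\label{normal}
In a toric log symplectic manifold, every orbit has a neighbourhood equivariantly diffeomorphic to some $M_\Omega$, in such a way that $Z=\{x_1\cdots x_k=0\}$ and $\xi_M$ is given by \eqref{eq:model}.
\end{prop}

The passage from $M_\Omega$ to $P_\Omega$ is the symplectic uncut of Meinrenken, as used in \cite{KL,GLPR}. The next lemma shows that it is canonical. Its first part follows an idea of Haefliger and Salem \cite{HS}.

\begin{lemma}\label{cut}
\begin{enumerate}
\item The cutting maps give a bijection between equivariant diffeomorphisms preserving $\xi$ from an invariant open subset of $M_\Omega$ to one of $M_{\Omega'}$, and such diffeomorphisms between the corresponding open subsets of $P_\Omega$ and $P_{\Omega'}$.
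\item They also give a bijection between compatible forms on $M_\Omega$ and on $P_\Omega$. Compatible forms on $M_\Omega$ are nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T=T'\times K$, so that $M_\Omega$ is covered by $T'\times\Omega^\CC$, with group $\Gamma$.

(1) Each of the two maps determines the other on a dense set, so the question is local. We may recentre a model at any orbit: if $x_i\neq0$ or $t_j>0$ there, use $\log|x_i|$ or $t_j$ as a $y$-coordinate, and absorb the argument of $z_j$ into $T$. So assume that the central orbits correspond. Then the two models have the same $v_i$, the same $a_j$, and the same subgroup $\Gamma\subset T$ with the same action on $x$. (On $M_\Omega$, the group $\Gamma$ is the kernel of the action of the stabilizer on the normal space to the fixed set of $K$.) Integrating $\xi$ shows that $t'=t$, that $y'$ is linear in $(y,t)$, and that $|x_i'|=|x_i|e^{\lambda_i(y,t)}$ with $\lambda_i$ affine. Locally, on the $\Gamma$-covers, $x_i'=\pm x_ie^{\lambda_i}$ with constant signs. These formulas define isomorphisms of both kinds of model. Composing with the inverse, we may assume that the map fixes $(x,y,t)$.

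On $P_\Omega$ such a map is the action of a smooth function $g:\Omega\to T$. On $T'\times\Omega^\CC$, the coordinate $z_j'$ transforms like $z_j$. So $z'_j=z_jg_j(x,y,t)$ with $g_j$ smooth and $|g_j|=1$, and the map is again the action of a smooth $g:\Omega\to T$. In both cases $g$ is $\Gamma$-invariant, since it is uniquely determined where $T$ acts freely. Conversely, any such $g$ acts smoothly on both models.

(2) Invariant logarithmic forms on $T'\times\Omega^\CC$ are generated, over the smooth functions of $(x,y,t)$, by $dx_i/x_i$, $dy_j$, the invariant forms on $T'$, and $\bar z_jdz_j$, $z_jd\bar z_j$, $dz_j\wedge d\bar z_j$. Each of these is smooth in the variables $t_j$ and $\vartheta_j=\arg(z_j)/2\pi$. So compatible forms on $M_\Omega$ pull back to compatible forms on $P_\Omega$. Conversely, a compatible form on $P_\Omega$ is
\[
\IP{\xi\wedge\theta'}+\sum dt_j\wedge d\vartheta_j+B,
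\]
where $\theta'$ is the Maurer--Cartan form of $T'$ and $B$ is a form on $\Omega$. Here $dt_j\wedge d\vartheta_j$ is the standard area form of $\CC$. So the form is smooth on $M_\Omega$. Its top power does not depend on $B$ and vanishes nowhere.
\end{proof}

\section{Delzant correspondence}\label{sec:delzant}

A toric log symplectic manifold \emph{over $\Delta$} is one together with an isomorphism $M/T\cong\Delta$ preserving $\xi$. Isomorphisms over $\Delta$ are equivariant log symplectomorphisms that induce the identity of $\Delta$. The classification up to all equivariant isomorphisms is obtained by dividing further by the automorphisms of $(\Delta,D,\xi)$.

\begin{theorem}\label{main}
Let $(M,Z,\omega)$ be a connected log symplectic $2n$-manifold, where $Z$ is any free divisor, with an effective Lagrangian action of $T$.
\begin{enumerate}
\item The divisor $Z$ has normal crossings, and $\Delta=M/T$ is a Delzant log affine orbifold, with $i_\rho\omega=-\mu^*\xi$ for the quotient map $\mu$. The orbifold groups are the component groups of the stabilizers. They are trivial if the hypersurfaces of $Z$ are co-orientable. The action is Hamiltonian if and only if $\xi$ has a potential.

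\item For any Delzant log affine orbifold $\Delta$, the uncut maps the isomorphism classes of toric log symplectic manifolds over $\Delta$ onto the isomorphism classes of admissible $T$-bundles $P\to\Delta$ with $o(P)=0$. The group $H^2(\Delta,\log D)/\Pi$ acts freely and transitively on each fibre of this map.

\item If $M$ is compact, then $\Delta=\widehat\Delta/G$, where $G=\{\pm1\}^m$ acts on a complete log affine manifold $X$ and $\widehat\Delta\subset X$ is an invariant compact submanifold with corners. It is convex: for $p\in\widehat\Delta\setminus D$, the set $\{u\in\Tt^*:p+u\in\widehat\Delta\}$ is convex. If the action is Hamiltonian, then $X$ is a tropical welded space.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part 1.} Cover $M$ by the models of Proposition~\ref{normal}. By Lemma~\ref{cut}(1), the corresponding $P_\Omega$ glue to a manifold with corners $P$, the uncut of $M$, on which $T$ acts locally freely. The quotient $P/T=M/T$ has the charts of Definition~\ref{orb}, and $P$ is admissible. A connected group preserves any co-orientation of an invariant hypersurface, so in the co-orientable case $\Gamma$ acts trivially on each $x_i$ and is trivial. A potential for $\xi_M$ is invariant, because $\xi_M$ is basic, so it is the same thing as a potential for $\xi$.

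\emph{Part 2.} By Lemma~\ref{cut}, gluing the models $P_\Omega$ and gluing the models $M_\Omega$ are inverse operations, on objects and on isomorphisms. So toric log symplectic manifolds over $\Delta$ are equivalent to admissible bundles with a compatible form. Now apply Proposition~\ref{principal}.

\emph{Part 3.} There are finitely many labels $v_1,\dots,v_m$. The hypersurface with label $v_i$ defines an orbifold line bundle $L_i$, on whose fibres $\Gamma$ acts as it does on $x_i$. Let $\widehat\Delta\to\Delta$ be the $G$-covering whose points are choices of a unit vector in each $L_i$. Each $\Gamma$ acts freely on these choices, so $\widehat\Delta$ is a compact manifold with corners.

A Euclidean norm on $\Tt^*$ gives each chamber of $\widehat\Delta$ the flat metric $|\xi|$. It is locally isometric to a convex set, and it is complete because $D$ is at infinite distance. Any two points of the universal cover of the chamber are therefore joined by a shortest path, which a primitive of $\xi$ maps to a straight segment of the same length. So the primitive is an isometry of the universal cover onto a convex subset of $\Tt^*$.

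We now use the globalization construction of Palais \cite{Pa}. Write $p+u=p'$ if the trajectory of $E_u$ from $p$ stays in $\widehat\Delta$ until time one and ends at $p'$. By compactness this is a closed condition on $(p,u,p')$. Moreover, $p+u=p'$ and $p'+u'=p''$ imply $p+(u+u')=p''$. In a chamber this is the convexity just proved. For $p\in D$ it follows by passing to the limit: in every chart the fields $x_i\del_{x_i}$ preserve $t$, so a broken trajectory in $D$ is a limit of broken trajectories in a chamber, with the same vectors $u,u'$. Hence
\[
(p,u)\sim(p',u')\iff p+(u-u')=p'
\]
is a closed equivalence relation on $\widehat\Delta\times\Tt^*$. Let $X$ be the quotient, and let $\Delta^\circ\subset\widehat\Delta$ be the complement of the nonsingular faces. The sets $\Delta^\circ\times\{u\}$ inject into $X$ and cover it. Each $t_j$ is affine along trajectories, so a trajectory with both ends in $\Delta^\circ$ stays in $\Delta^\circ$. The transition maps between these sets are thus flows defined on open sets, and they preserve $\xi$. This makes $X$ a log affine manifold, which is Hausdorff because the relation is closed. Translation in the second factor shows that it is complete. The subset $\widehat\Delta\times\{0\}$ embeds in $X$ and is convex by the previous paragraph. The construction is $G$-equivariant, and a potential $\phi$ extends to $X$ as $\phi(p)+u$.
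\end{proof}

Part 1, Theorem~\ref{exist} and Corollary~\ref{bundles} together prove the realization theorem of the Introduction.

\begin{example}\label{cone}
On $S^2$, with height $h$ and longitude $\alpha$, the form $dh/h\wedge d\alpha$ is invariant under the antipodal map. So $\RR P^2$ is toric log symplectic, over the orbifold $[-1,1]/\pm1$. Now divide $S^2\times S^2$ by the simultaneous antipodal map. The quotient is compact, orientable and Hamiltonian, and $Z$ consists of two embedded transverse hypersurfaces. The element $(-1,-1)$ of the torus fixes their intersection pointwise, and $\Delta=[-1,1]^2/\pm1$ has a cone point. Orbifolds are therefore needed even under the hypotheses of \cite[Theorem 6.3]{GLPR}. Similar finite groups appear as twisting groups in \cite{ZM}.
\end{example}

\appendix
\section{Appendix}

\subsection{Hypersurfaces in log affine manifolds}\label{app:hyp}

We prove Theorem~\ref{hyp}. All constructions below are $G$-invariant, or can be made so by averaging, and we do not mention $G$ again. Let $v_1,\dots,v_m$ be the distinct labels of $Y$, and let $D_i$ be the hypersurface with label $v_i$.

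\begin{pp}\label{smoothing}
\emph{Smoothing.} Fix a Euclidean norm on $U$ and an even smooth probability density $\beta$ that is positive exactly on the open unit ball. For a function $f$ on $Y\setminus D$ put
\[
f^\beta(q)=\int_U f(q+z)\beta(z)\,dz .
\]
We apply this to two kinds of function. First, expanding $\phi(q)$ in the labels of the smallest cone of $\Sigma_C$ containing it gives piecewise linear functions $\ell_i\ge0$ with $\phi=\sum\ell_iv_i$. Second, for a set $\cA$ of vertices, let $1_\cA$ be the indicator function of the union of their cones, in all chambers.

In the chart $e_p$, if $y$ is bounded and all $x_i$ are small, then $\phi$ lies in a cone containing $\sigma_p$. By Lemma~\ref{fan}, on such a region $1_\cA$ depends only on $y$. So does $\ell_i$, apart from a term $-\log|x_i|$ when $v_i$ is a label at $p$. Therefore $1_\cA^\beta$ extends smoothly to $Y$, and depends only on $y$ near $p$. Likewise $s_i=\ell_i^\beta$ is smooth on $Y\setminus D_i$, and $r_i=e^{-s_i}$ is locally the absolute value of a defining function of $D_i$. Since $\beta$ is even, $\phi=\sum s_iv_i$.
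\end{pp}

\begin{pp}
\emph{Collars.} The $\ell_i$ are Lipschitz functions of $\phi$ on each chamber. So there is $R>0$ such that $s_j(q)>R$ implies $\ell_j(q+z)>0$ for $|z|\le1$. Where $\ell_j>0$, moving in direction $v_j$ changes only $\ell_j$, at unit rate. Hence
\begin{equation}\label{eq:collar}
E_{v_j}s_i=\delta_{ij}\quad\text{on }O_j=\{s_j>R\},\text{ for all }i.
\end{equation}
Thus $O_j$ is a tubular neighbourhood of $D_j$. From now on $x_j=\pm r_j$ denotes its fibre coordinate and $\del_j=-E_{v_j}/x_j$ the corresponding vector field. Both are smooth and defined up to a common sign. The $\del_j$ commute, $\del_jx_j=1$, and $\del_jr_i=0$ for $i\ne j$. An intersection $\bigcap_{j\in J}O_j$ is a bundle of cubes over $\bigcap_{j\in J}D_j$, and the $s_i$ with $i\notin J$ are constant on the cubes. In particular, at most $d$ of the $O_j$ meet at any point.
\end{pp}

\begin{pp}\label{collapse}
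\emph{Pushing the hypersurface into the collars.} Choose a smooth nondecreasing function $\chi$ with $\chi(s)=0$ for $s\le R+2$ and $\chi(s)=s$ for large $s$. For $0\le\tau\le1$ define a smooth map $c_\tau:Y\to Y$ by
\[
c_\tau(q)=q+(1-\tau)\sum\big(\chi(s_i)-s_i\big)v_i .
\]
In the frame $E_u$, its differential is $\tau+(1-\tau)\sum\chi'(s_i)\,v_i\otimes ds_i$. By \eqref{eq:collar}, the eigenvalues are among $\tau$ and $\tau+(1-\tau)\chi'(s_i)$. The ordinary Jacobian differs from this determinant by a nonvanishing factor, since $c_\tau$ multiplies local defining functions of walls by positive functions. So for $\tau>0$ the map $c_\tau$ is a covering, and since $c_1$ is the identity it is a diffeomorphism. The map $c=c_0$ satisfies
\begin{equation}\label{eq:c}
\phi\circ c=\sum\chi(s_i)v_i .
\end{equation}
Near any point, $c$ therefore depends only on those $x_i$ for which $s_i\ge R+2$ at that point.

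Consider the fibre product
\[
W=\{(\zeta,h,q)\in X\times(-1,1)\times Y:\ \iota(\zeta,h)=c(q)\}.
\]
The projection $W\to Y$ is a local diffeomorphism, along which we pull back everything defined on $Y$. The function $h:W\to(-1,1)$ is proper. Choose a regular value $h_0$ with $|h_0|<\frac14$. For every $\tau\in[0,1]$, the equation $\iota(\zeta,h_0)=c_\tau(q)$ cuts out a compact submanifold of $X\times Y$ transversally. By Ehresmann's theorem, $X_0=\{h=h_0\}\subset W$ is diffeomorphic to the submanifold for $\tau=1$, which is $X$. The diffeomorphism $X_0\to X$ is homotopic to $\zeta$.

Put $h_i=\del_ih$. This is defined up to sign and vanishes where $s_i\le R+2$; we extend it by zero outside $O_i$. We have $dh=\sum h_i\,dx_i$. Choose $\eta,\kappa>0$ such that the slab $B=\{|h-h_0|\le\eta\}$ lies in $\{|h|<\frac14\}$ and $\max_i|h_i|>\kappa$ on $B$. Let $\lambda$ be a smooth odd function that is zero on $[0,\kappa]$ and positive on $(\kappa,\infty)$. The vector field
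\[
V=\sum\lambda(h_i)\,\del_i
\]
does not depend on the choices of sign, and $Vh>0$ on $B$.
\end{pp}

\begin{pp}
\emph{Inserting walls.} Let $N$ be a large even integer and $\eps=e^{-R-1}/N$. Choose a smooth even function $f$ on $\RR$, equal to $1$ near $0$ and for $|x|\ge(N+\frac12)\eps$, whose only zeros are simple zeros at $\pm\eps,\dots,\pm N\eps$. Put
\[
\xi'=\sum_i v_i\,\frac{ds_i}{f(r_i)},\qquad D'=\bigcup_i\bigcup_{k=0}^N\{r_i=k\eps\}.
\]
On the bundles of cubes, this replaces $dx_j/x_j$ by $dx_j/(x_jf(x_j))$ and leaves unchanged the part of $\xi$ pulled back from the base. So $Y'=(Y,D',\xi')$ is log affine. It has a potential of the form $\phi+\sum\psi(r_i)v_i$. The label of $\{r_i=k\eps\}$ is a positive multiple of $(-1)^kv_i$, and the new generators satisfy $E'_{v_i}=f(r_i)E_{v_i}$ on $O_i$. Constants in $O(\eps)$ below are independent of $N$.
\end{pp}

\begin{lemma}\label{short}
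The vector $u$ is generic for $Y'$, and directed paths in $Y'$ have at most $L$ edges, with $L$ independent of $N$. For large $N$, each closed chamber of $Y'$ lifts to $W$ through any point above it with $|h|\le\frac12$, and $h$ and the $|h_i|$ vary by $O(\eps)$ on the lift.
\end{lemma}

\begin{proof}
Every vertex of $Y'$ lies in the cube around a unique vertex of $Y$, and has the same labels up to nonzero factors. So $u$ is generic. There are two kinds of edge. A \emph{short} edge is a $\del_j$-segment of length $\eps$ inside one of these cubes. A \emph{long} edge runs parallel to the part of an edge of $Y$ between the cubes at its ends. As $N$ is even, the extra labels at the ends of a long edge are positive multiples of the old ones, so it is directed like the edge of $Y$. Since $u$ is acyclic for $Y$, a directed path has fewer long edges than $Y$ has vertices. Each directed short edge increases by one the number of positive coefficients of $u$ in the labels of the vertex. So at most $d$ short edges can be consecutive, and the bound follows.

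For a chamber $C$ of $Y'$, let $J$ be the set of $j$ with $r_j<N\eps$ on $C$. Then $C$ is a bundle of boxes with sides $\eps$ in the directions $\del_j$, $j\in J$, and $s_i\le R+1$ on $\overline C$ for $i\notin J$. Any two points of $\overline C$ are joined by at most $2d$ segments in these directions, each of length at most $\eps$, and a path on which all $x_j$, $j\in J$, are constant. By \eqref{eq:c}, the map $c$ depends only on these $x_j$ near $\overline C$. So $c(\overline C)$ has diameter $O(\eps)$, and a local inverse of $\iota$ provides the lift. On the lift, $h$ and the $h_i$ also depend only on these $x_j$, and they have bounded derivatives.
\end{proof}

\begin{pp}
\emph{The staircase.} From now on chambers, edges and vertices are those of $Y'$, lifted to $W$ in the region $|h|\le\frac12$. Let $\cA$ be the set of endpoints of directed paths, possibly of length zero, that start at a vertex with $h>h_0$. By Lemma~\ref{short}, every vertex in $\cA$ has $h>h_0-O(\eps)$. Let $F=1_\cA^\beta$, formed as in \ref{smoothing} but with the action and fans of $Y'$. For large $N$, this is a smooth function on a neighbourhood of $B$. It equals $0$ near $\{h=h_0-\eta\}$ and $1$ near $\{h=h_0+\eta\}$.
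\end{pp}

\begin{lemma}\label{monotone}
For large $N$, we have $VF\ge0$ on $B$, and $E'_uF>0$ at the points of $B$ where $0<F<1$.
\end{lemma}

\begin{proof}
Identify a chamber with $U$. The set $\cA$ is closed under following directed edges. By \ref{directed}, the derivative of $1_\cA$ in direction $u$ is therefore a positive measure, supported on the union of the facets that separate a cone in $\cA$ from a cone not in $\cA$. If $0<F<1$ at a point, the open unit ball around it meets such a facet, so $E'_uF>0$. Near a point of $D'$, both $F$ and $E_u'F$ depend only on the coordinate $y$ of the chart $e_p$, so the conclusion holds there too.

For the other claim, choose the sign of $x_i$ on $\{h_i\ne0\}$ so that $h_i>0$. It suffices to show that $\del_iF\ge0$ on any chamber $C$ containing a point of $B$ with $h_i>\kappa$. By Lemma~\ref{short}, $h_i>\kappa/2$ on $\overline C$, so $s_i>R+2$ there. The vertices of $C$ then come in pairs $p,p^+$, where $p^+$ is obtained from $p$ by increasing $x_i$ by $\eps$. We claim that
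\begin{equation}\label{eq:up}
p\in\cA\ \Longrightarrow\ p^+\in\cA .
\end{equation}

Take a directed path $p_0,\dots,p_l=p$ with $h(p_0)>h_0$ and $l\le L$. For large $N$, Lemma~\ref{short} shows that this path, and all $\del_i$-segments of length $(L+1)\eps$ starting on it, lie in $\{h_i>\kappa/2\}$. In this region every vertex has $x_i\in\eps\ZZ$, and every edge either is a short $\del_i$-edge or lies in a wall $\{x_i=\mathrm{const}\}$. The flow of $\del_i$ for time $\eps$ carries edges of the second kind to edges, preserving their direction, because it only rescales the $i$-th label.

Put $b=\eps+\max_kx_i(p_k)$. Let $I_k$ be the set of vertices on the $\del_i$-segment from $p_k$ up to the level $x_i=b$. We show by induction that $I_k\subset\cA$. For $k=0$ this holds because $h$ increases along the segment. If the edge from $p_k$ to $p_{k+1}$ is a $\del_i$-edge, then $I_{k+1}\subset I_k\cup\{p_{k+1}\}\subset\cA$. Otherwise its translates are directed edges from $I_k$ onto $I_{k+1}$. As $p^+\in I_l$, this proves \eqref{eq:up}.

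Under $C\cong U$, the trajectories of $\del_i$ are the lines parallel to $v_i$. The cones of $p$ and $p^+$ are spanned by a common facet and the two directions $\pm v_i$. So almost every such line passes through exactly two maximal cones, first that of some $p$ and then that of $p^+$. By \eqref{eq:up}, $1_\cA$ is nondecreasing along these lines, and hence so is $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyp}]
Fix $N$ as in Lemma~\ref{monotone}. For small $\delta>0$ put
\[
F_\delta=F+\delta(h-h_0),\qquad S=B\cap\{F_\delta=\tfrac12\}.
\]
Every trajectory of $V$ in $B$ runs from $\{h=h_0-\eta\}$ to $\{h=h_0+\eta\}$. Both $h$ and $F_\delta$ have positive derivative along it, so it meets each of $X_0$ and $S$ exactly once, transversally. Thus $S\cong X_0\cong X$, by a diffeomorphism homotopic to $\zeta|_S$.

For small $\delta$, the hypersurface $S$ lies in the compact set $B\cap\{\frac14\le F\le\frac34\}$, and $E'_uF_\delta>0$ there. Since $E'_u$ is tangent to every intersection of walls, $S$ is transverse to all these intersections. The logarithmic tangent bundle of $(S,S\cap D')$ is the kernel of $dF_\delta$, which is a complement to $E_u'$. So $\xi'$ modulo $u$ is a log affine structure on $S$. Its potential and labels are the images of those of $Y'$. This gives the first conclusion.

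Each wall of $S$ lies over some $O_i$. At a point of $O_i\setminus D$, the label $v_i$ and all the labels contributing to \eqref{eq:c} belong to one cone of $Y$. Hence $c(O_i)\subset\mathrm{St}(v_i)$. The map $(\zeta,h)$ therefore sends the wall into $\iota^{-1}(\mathrm{St}(v_i))$, with $|h|\le\frac12$. This gives the second conclusion.
\end{proof}

\subsection{Local normal form}\label{app:nf}

We prove Proposition~\ref{normal}. Let $p\in M$ have stabilizer $H$, with identity component $K$ of dimension $l$ and Lie algebra $\Kk$. Let $Q$ be the component through $p$ of the fixed set of $K$, and write $A=TM(-\log Z)$. Each hypersurface $Z_i$ of $Z$ is invariant, because the generators of the action are tangent to it at the dense set of its points near which $Z=Z_i$.

\begin{pp}
\emph{The stabilizer.} The connected compact group $K$ acts trivially on the normal line of each $Z_i$ along $Q$. So $Q$ is transverse to each $Z_i$, and $Q\setminus Z$ is dense in $Q$. A point of $Q\setminus Z$ near $p$ has a stabilizer between $K$ and $H$, and its orbit is isotropic of dimension $n-l$. This stabilizer acts trivially on the tangent space of the orbit and on its dual. It therefore acts faithfully on the symplectic normal space, which has dimension $2l$, and so it acts as a maximal torus of $U(l)$. Hence the normal space of $Q$ at $p$ is $\CC^l$, with the standard action of $K\cong(S^1)^l$. Since $H$ is abelian, it acts on $\CC^l$ through $(S^1)^l$. So $H=K\times\Gamma$, where the finite group $\Gamma$ is the kernel of this action.
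\end{pp}

\begin{pp}
\emph{Normal crossings.} We may assume that $p$ is an interior point. Split $A|_Q=A_0\oplus A_1$ into its $K$-fixed part and the invariant complement. These are symplectic subbundles. Looking at $Q\setminus Z$ shows that $A_1$ has rank $2l$, and that for $a\in\Kk$ the section $\rho(a)$ of $A$ vanishes along $Q$. By the Leibniz rule, $[\rho(a),s](p)=0$ for every section $s$ whose anchor vanishes at $p$. So $K$ acts trivially on the kernel of the anchor at $p$, and the anchor maps the fibre of $A_1$ isomorphically onto the normal space of $Q$.

Flowing along $2l$ suitable sections of $A$ now identifies a neighbourhood of $p$ with an open set in $Q\times\RR^{2l}$, and each $Z_i$ with $(Z_i\cap Q)\times\RR^{2l}$. In the same way, the locally free action of $T/K$ identifies $Q$ locally with $S\times\RR^{n-l}$, where $S$ is a slice of dimension $n-l$, and the hypersurfaces are again products. So $Z\cap S$ is a free divisor. Its logarithmic tangent bundle is a complement in $A_0|_S$ to the Lagrangian subbundle $\rho(\Tt/\Kk)$. Hence $\xi_M|_S$, which takes values in $(\Tt/\Kk)^*$, is a log affine structure on $S$. By Proposition~\ref{nc}, $Z\cap S$ has normal crossings, and therefore so does $Z$.
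\end{pp}

\begin{pp}
\emph{Coordinates.} By the slice theorem, a neighbourhood of the orbit is an open set in $T\times_H(\RR^{n-l}\times\CC^l)$. By averaging we choose equivariant coordinates $(x,y,z)$ on the slice, in which the branches of $Z$ are $\{x_i=0\}$, $i\le k$, and $H$ acts on the $x_i$ by signs. The residues of the closed basic form $\xi_M$ are constant, so
\[
\xi_M=-\sum v_i\,\frac{dx_i}{x_i}+d\Phi,
\]
where $\Phi$ is a smooth $H$-invariant $\Tt^*$-valued function on the slice, with $\Phi(0)=0$.

Let $a_j\in\Tt_\ZZ$ generate the $j$-th circle of $K$. The form $\IP{\xi_M,a_j}$ vanishes along $\{z_j=0\}$, and it does so exactly to first order because $\omega$ is nondegenerate. Hence $\IP{v_i,a_j}=0$ and $\IP{\Phi,a_j}=\pi|z_j|^2g_j$, with $g_j$ invariant and $g_j(0)\ne0$. Replacing $(a_j,z_j)$ by $(-a_j,\bar z_j)$ if necessary, we have $g_j>0$. Replacing $z_j$ by $\sqrt{g_j}\,z_j$, we have $\IP{\Phi,a_j}=t_j$.

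At $p$, the form $\xi_M$ maps $A_p$ onto the annihilator of $\Kk$, and it kills the orbit directions and $\CC^l$. So it maps the span of the $x_i\del_{x_i}$ and $\del_{y_j}$ isomorphically onto this annihilator. Extend the $v_i$ to a basis $(v,w)$ of the annihilator, and choose $b_j$ with $\IP{b_i,a_j}=\delta_{ij}$. Then
\[
\Phi=\sum\Phi_iv_i+\sum\Phi'_jw_j+\sum t_jb_j .
\]
The functions $x_ie^{-\Phi_i}$, $\Phi'_j$ and $z_j$ are coordinates on the slice, in which $\xi_M$ has the form \eqref{eq:model}. In them $\Gamma$ acts only on the first $k$ coordinates, by signs. It does so faithfully because the action of $T$ is effective. This proves Proposition~\ref{normal}.\qed
\end{pp}

\end{document}
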